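\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\src}{\underline{s}}
\newcommand{\tgt}{\underline{t}}
\newcommand{\hh}{\widehat{h}}

\title{A Short Proof of the Integration Theorem\\ for Weighted Lie Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruce, Grabowska and Grabowski proved that the source simply-connected groupoid of an integrable weighted Lie algebroid of degree $k+1$ is a weighted Lie groupoid of degree $k$. We prove this using only Lie's second theorem and the inverse function theorem. Having degree $k$ is expressed as a condition on individual tangent vectors at fixed points, and one right translation carries this condition from the algebroid to the groupoid. The proof needs no path spaces, no coordinates adapted to the groupoid, and no appeal to the structure theorem for homogeneity structures. It applies to non-Hausdorff groupoids as well.
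\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 22A22; 55R10; 58H05

\section{Introduction}

A graded bundle is a fibration whose fibre coordinates carry positive integer weights. Vector bundles and higher tangent bundles are the basic examples. Rescaling each coordinate according to its weight gives a smooth action of the monoid $(\R,\cdot)$, called a \emph{homogeneity structure}. The structure theorem of Grabowski and Rotkiewicz \cite{GR12} says that every such action on a connected manifold arises in this way.

A Lie groupoid or Lie algebroid on which $(\R,\cdot)$ acts by morphisms is called \emph{weighted}. The main theorem of Bruce, Grabowska and Grabowski \cite[Theorem~4.5]{BGG} states that a weighted structure on an integrable Lie algebroid lifts to the source simply-connected groupoid, and that the lifted action has the same degree. For actions of degree one, that is, for $\mathcal{VB}$-algebroids, this is due to Bursztyn, Cabrera and del Hoyo \cite{BCH}, who rely on the characterisation of vector bundles in \cite{GR09}.

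The only proof for arbitrary degree that we know of is the original one. There the morphisms are integrated one at a time, and smoothness of the action is deduced from the Banach manifold of algebroid paths \cite{CF}. The structure theorem then makes the groupoid a graded bundle of some unknown degree, which is computed in homogeneous coordinates adapted to the source map and the units. Most of the work thus lies in the structure theorem. Its proof, also in the recent version of Grabowski and L\'opez-Gord\'on \cite{GL}, uses the theorem on smooth retractions, a decomposition of the linearised action into projectors, and an argument excluding flat terms.

We reverse the order and determine the degree before any coordinates are known to exist. An action $h$ has degree $k$ exactly when no non-zero tangent vector at a fixed point is shrunk by $h_t$ faster than $t^k$. If a vector tangent to the groupoid shrinks that fast, then so does its image under the source map, which is therefore zero. The vector is then a right translate of an element of the algebroid, and this element is zero for the same reason. Homogeneous coordinates are obtained afterwards, simply by extracting a basis from a spanning set.

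\medskip
\noindent\textbf{Our use of earlier ideas.} Smoothness is obtained by applying Lie's second theorem to $\R\times\Gamma$, a device taken from \cite[Section~4.3]{BCH}. Using Taylor coefficients along orbits as homogeneous functions, and enlarging charts by dilation, are ideas of \cite{GR12}; see also \cite{GL,JR} and \cite[Remark~2.2]{BGG}. The criterion for the degree is implicit in those works, and we prove it directly. The passage through the source map and a right translation is the usual diagram chase in the core exact sequence of a tangent groupoid, cf.\ \cite[Section~3.1]{BCH}. Our contribution is the observation that this chase transfers the criterion, which makes the structure theorem and the adapted coordinates unnecessary.

\medskip
\noindent\textbf{Arrangement of paper.} Section~\ref{sec:pre} contains the definitions and the criterion. Section~\ref{sec:gpd} transfers the criterion from algebroids to groupoids. The integration theorem and its converse are in Section~\ref{sec:lie}.

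\section{Preliminaries}\label{sec:pre}

All maps are smooth. Manifolds need not be Hausdorff, except that, as usual, the base and the source fibres of a Lie groupoid are.

\subsection{Graded bundles and their degree}

A \emph{homogeneity structure} on a manifold $F$ is a smooth map $h\colon\R\times F\to F$ with $h_1=\mathrm{id}$ and $h_t\circ h_u=h_{tu}$. The words \emph{fixed} and \emph{invariant} refer to all the maps $h_t$, including $h_0$. The set of fixed points is $h_0(F)$. Every open invariant set $W$ satisfies
\begin{equation}\label{sat}
W=h_0^{-1}(W).
\end{equation}
Indeed, if $h_0(q)\in W$, then $h_t(q)\in W$ for some $t\neq0$, and so $q=h_{1/t}(h_t(q))\in W$.

A \emph{homogeneous chart} with weights $w_1,\dots,w_n\in\{0,1,2,\dots\}$ is a chart $y\colon W\to\R^n$ on an open invariant set such that
\[
y\circ h_t=\delta_t\circ y,\qquad \delta_t=\operatorname{diag}(t^{w_1},\dots,t^{w_n}).
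\]
By \eqref{sat}, applied to $h$ and to $\delta$, the set $W$ is a union of fibres of $h_0$ and $y(W)=O\times\R^N$, where $O$ is open and $\R^N$ carries the coordinates of positive weight. Homogeneous charts are therefore the local trivialisations of a \emph{graded bundle} $h_0\colon F\to h_0(F)$.

Let $\T^kF$ be the manifold of $k$-jets at $0$ of curves in $F$. As in \cite{BGG}, we say that $h$ has \emph{degree} $k$ if the equivariant map
\[
\Phi\colon F\to\T^kF,\qquad \Phi(q)=\mathsf{j}^k_0\big(t\mapsto h_t(q)\big),
\]
is an embedding. The number $k$ is not required to be minimal.

\begin{Proposition}\label{crit}
For a homogeneity structure $h$ on $F$ and an integer $k\geq0$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $F$ is covered by homogeneous charts with weights at most $k$.
\item[\rm(b)] $h$ has degree $k$.
\item[\rm(c)] For every fixed point $p$ and every $v\in\T_pF$,
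\[
\T_ph_t(v)=o(t^k)\ \text{ as } t\to0\qquad\Longrightarrow\qquad v=0.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
Given coordinates $(x^a)$ on an open set $U$, the components of $\Phi$ on $\Phi^{-1}(\T^kU)=h_0^{-1}(U)$ are the Taylor coefficients
\[
x^a_i=\frac1{i!}\,\frac{\partial^i}{\partial t^i}\Big|_{t=0}\,x^a\circ h_t,\qquad 0\leq i\leq k.
\]
They satisfy $x^a_i\circ h_u=u^ix^a_i$, because $h_t\circ h_u=h_{tu}$. At a fixed point $p\in U$, commuting partial derivatives gives
\[
\dd x^a\big(\T_ph_t(v)\big)=\sum_{i=0}^k t^i\,\dd x^a_i(v)+o(t^k).
\]
Thus (c) holds at $p$ if and only if the covectors $\dd x^a_i(p)$ span $\T^*_pF$, that is, if and only if $\Phi$ is an immersion at $p$. In particular, (b) implies (c).

Assume (c), and let $p$ be fixed. Among the $x^a_i$ choose functions $y=(y^1,\dots,y^n)$ whose differentials form a basis of $\T_p^*F$. Then $y\circ h_t=\delta_t\circ y$ with weights at most $k$, and $y$ is an open embedding on an open neighbourhood $V\subset h_0^{-1}(U)$ of $p$. The set $W=h_0^{-1}(V)\subset h_0^{-1}(U)$ is open and invariant. For $t\neq0$, the map $y=\delta_{1/t}\circ y\circ h_t$ is an open embedding on $W\cap h_t^{-1}(V)$, and any two points of $W$ lie in this set when $t$ is small. Hence $y|_W$ is an injective local diffeomorphism, and so a homogeneous chart. As $W$ contains the whole fibre $h_0^{-1}(p)$, these charts cover $F$. This gives (a).

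Assume (a). In a homogeneous chart $(W,y)$ with weights at most $k$, we have $y^a_i=y^a$ for $i=w_a$ and $y^a_i=0$ otherwise. So $\Phi$ maps $\Phi^{-1}(\T^kW)=W$ diffeomorphically onto the graded submanifold of $\T^kW$ on which the coordinates with $i\neq w_a$ vanish. The open sets $\T^kW$ cover $\Phi(F)$, and (b) follows.
\end{proof}

Note that (c) is inherited by every invariant submanifold.

\subsection{Weighted Lie algebroids}

A Lie algebroid $D\to B$ has a differential $\dd$ on its forms, the sections of $\bigwedge D^*$. A morphism of Lie algebroids is a vector bundle map whose pull-back commutes with the differentials.

\begin{Definition}[\cite{BGG}]
A \emph{weighted Lie algebroid of degree $k+1$} is a Lie algebroid $D\to B$ with a homogeneity structure $\hh$ of degree $k$ on $D$ that acts by Lie algebroid morphisms.
\end{Definition}

In the language of supermanifolds, $\hh_t$ commutes with the homotheties of $D\to B$ and with the homological vector field $Q=\dd$ on $\Pi D$. The shift from $k$ to $k+1$ accounts for the linear structure.

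\subsection{Lie groupoids}

For a Lie groupoid $\Gamma\rightrightarrows B$ with source $\src$ and target $\tgt$, we identify $B$ with the units. The Lie algebroid of $\Gamma$ is $\A(\Gamma)=\ker(\T\src)|_B$, and a groupoid morphism $\Psi$ induces the algebroid morphism $\Lie(\Psi)=\T\Psi|_{\A(\Gamma)}$. We call $\Gamma$ \emph{source simply-connected} if its source fibres are connected and simply connected. Like \cite{BGG} and \cite{BCH}, we use the following classical result.

\begin{Theorem}[Lie II \cite{MX,MM}]
If $\Gamma$ and $\Gamma'$ are Lie groupoids and $\Gamma$ is source simply-connected, then every Lie algebroid morphism $\A(\Gamma)\to\A(\Gamma')$ equals $\Lie(\Psi)$ for exactly one Lie groupoid morphism $\Psi\colon\Gamma\to\Gamma'$.
\end{Theorem}

\section{Weighted Lie groupoids}\label{sec:gpd}

\begin{Definition}[\cite{BGG}]
A homogeneity structure on a Lie groupoid is \emph{multiplicative} if it acts by groupoid morphisms. A \emph{weighted Lie groupoid of degree $k$} is a Lie groupoid with a multiplicative homogeneity structure of degree $k$.
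\end{Definition}

If $h$ is multiplicative, then by functoriality
\begin{equation}\label{lie}
\hh_t=\Lie(h_t)
\end{equation}
is a homogeneity structure on $\A(\Gamma)$ acting by algebroid morphisms. The next proposition is the central step. It needs no connectedness assumption.

\begin{Proposition}\label{transfer}
Let $h$ be a multiplicative homogeneity structure on a Lie groupoid $\Gamma\rightrightarrows B$. If $\hh$ has degree $k$, then so does $h$.
\end{Proposition}

\begin{proof}
Condition (c) holds on $\A(\Gamma)$, hence on its invariant submanifolds. These include the zero section $B$, where $\hh_t=h_t$, and the fibre $\A_x(\Gamma)$ over any fixed $x\in B$, where $\hh_t$ is linear.

Let $g\in\Gamma$ be fixed, and let $v\in\T_g\Gamma$ satisfy $\T h_t(v)=o(t^k)$. Then $\src(g)$, $x=\tgt(g)$ and $g^{-1}$ are fixed too. We have
\[
\T h_t\big(\T\src(v)\big)=\T\src\big(\T h_t(v)\big)=o(t^k),
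\]
so $\T\src(v)=0$ by (c) on $B$. Thus $v$ is tangent to the source fibre through $g$. The right translation $R(\gamma)=\gamma g^{-1}$ maps this fibre diffeomorphically onto $\src^{-1}(x)$ and sends $g$ to $x$. It commutes with $h_t$, since $h_t(\gamma g^{-1})=h_t(\gamma)g^{-1}$. Hence $a=\T R(v)\in\A_x(\Gamma)$ satisfies
\[
\hh_t(a)=\T R\big(\T h_t(v)\big)=o(t^k).
\]
Now (c) at the origin of $\A_x(\Gamma)$ gives $a=0$, so $v=0$. Thus (c) holds on $\Gamma$.
\end{proof}

\section{Lie theory in the weighted setting}\label{sec:lie}

\subsection{Differentiation}

The easier direction \cite[Theorem~4.1]{BGG} is not needed for integration, but it also follows from the criterion.

\begin{Theorem}\label{diff}
If $(\Gamma,h)$ is a weighted Lie groupoid of degree $k$, then \eqref{lie} makes $\A(\Gamma)$ a weighted Lie algebroid of degree $k+1$.
\end{Theorem}

\begin{proof}
A homogeneous chart $(y^a)$ for $h_t$ gives a homogeneous chart $(y^a,\dd y^a)$ for $\T h_t$, in which $\dd y^a$ has the weight of $y^a$. So (c) holds on $\T\Gamma$, and hence on the invariant submanifold $\A(\Gamma)$.
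\end{proof}

\subsection{Integration}

\begin{Theorem}[{\cite[Theorem~4.5]{BGG}}]\label{main}
Let $(D\to B,\hh)$ be a weighted Lie algebroid of degree $k+1$, and let $\Gamma$ be a source simply-connected Lie groupoid with $\A(\Gamma)=D$. There is a unique multiplicative homogeneity structure $h$ on $\Gamma$ satisfying \eqref{lie}, and $(\Gamma,h)$ is a weighted Lie groupoid of degree $k$.
\end{Theorem}

\begin{proof}
Regard $\R$ as a groupoid consisting of units only. The product $\R\times\Gamma\rightrightarrows\R\times B$ has the same source fibres as $\Gamma$, and its Lie algebroid is $\R\times D\to\R\times B$. A form on this algebroid is a smooth family $(\omega_t)$ of forms on $D$, and its differential is $(\dd\omega_t)$. The vector bundle map $\hh\colon\R\times D\to D$ pulls a form $\omega$ back to the family $(\hh_t^*\omega)$. It is therefore a Lie algebroid morphism, because each $\hh_t$ is.

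By Lie II, $\hh$ integrates to a Lie groupoid morphism $h\colon\R\times\Gamma\to\Gamma$. In particular $h$ is smooth, and each $h_t$ is a groupoid morphism with $\Lie(h_t)=\hh_t$. The uniqueness in Lie II shows that this determines $h_t$. It also gives $h_1=\mathrm{id}$ and $h_t\circ h_u=h_{tu}$, since in each equation both sides induce the same algebroid morphism. Finally, $h$ has degree $k$ by Proposition~\ref{transfer}.
\end{proof}

By Proposition~\ref{crit}(a), the proof supplies an atlas exhibiting $\Gamma$ as a graded bundle with weights at most $k$. Theorems~\ref{diff} and~\ref{main} together show that the least degrees of $h$ and $\hh$ are equal. The case $k=1$ is the integration theorem for $\mathcal{VB}$-algebroids of \cite{BCH}.

\begin{Remark}
Graded bundles are often required to have the same list of weights, with multiplicities, on all connected components. This property also passes from $D$ to $\Gamma$. In a homogeneous chart around a fixed point $p$, the eigenvalues of $\T_ph_2$ are the numbers $2^{w_a}$, so the list depends only on $p$ and is locally constant in $p$. At a fixed unit $x$, both $\T_x\Gamma$ and $\T_{0_x}D$ are equivariantly isomorphic to $\T_xB\oplus D_x$, so their lists agree. A fixed arrow $g$ is joined to the unit $\src(g)$ by a path in its source fibre, and $h_0$ turns this into a path of fixed arrows with the same ends. Hence the weights of $\Gamma$ at $g$ are exactly those of $D$ at $0_{\src(g)}$.
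\end{Remark}

\end{document}
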